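\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Orb}{\mathbb{O}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
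\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title[$U(\mathfrak h)$-freeness and Noether normalization]{On $U(\mathfrak h)$-freeness and Noether normalization for modules over simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. We determine all finitely generated $\g$-modules that are free over $U(\h)$ for some Cartan subalgebra $\h$. In particular, every simple module whose central character is not regular integral is $U(\h)$-free for generic $\h$. We then prove a Noether normalization theorem for an arbitrary infinite-dimensional simple module $M$. We enlarge $U(\h)$ to a commutative polynomial subalgebra in $\frac12\GKdim U(\g)/\Ann M$ variables. Over a generic conjugate of this subalgebra, $M$ is torsion-free, it is finitely generated precisely when it is holonomic, and it is free whenever $\Ann M$ is a maximal ideal.
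\end{abstract}

\maketitle

\section*{Introduction}

Apart from the case of $\mathfrak{sl}(2)$, treated by Block~\cite{Bl}, the simple modules over a simple Lie algebra $\g$ are usually studied one class at a time. One of these classes consists of the modules that are free over $U(\h)$, where $\h$ is a Cartan subalgebra. Nilsson~\cite{Nil1,Nil2} classified those of rank one, and families of higher rank were constructed in~\cite{GN}. Grantcharov, Nguyen, and Zhao~\cite{GNZ} brought the $\mathfrak{sl}(2)$-modules of finite rank with a central character to a normal form $M(\alpha,\boldsymbol a,K(h))$, which reduces their structure theory to polynomial matrices. Mendon\c{c}a~\cite{Me} considered infinite-dimensional simple modules that are finitely generated over $U(\h)$. He proved that they exist only in types $A$ and $C$, that they are torsion-free, and that they are free if the central character is non-integral or singular.

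In these works $\h$ is fixed, and the modules are finite over $U(\h)$ by assumption or by construction. We start instead from an arbitrary module and let $\h$ vary. We ask which modules are $U(\h)$-free, and what replaces the finite-rank theory for larger modules and in the remaining types.

The first question has a complete answer. Let $\ell$ be the rank of $\g$. For a nonzero finitely generated module $M$, put
$$
\depth M:=\inf\{\,i:\ \Ext^i_{U(\g)}(F,M)\neq0\text{ for some finite-dimensional }F\,\}.
$$
Theorem~\ref{thm-cartan} states that, for generic $\h$, the projective dimension of $M$ over $U(\h)$ is
$$
\pd_{U(\h)}M=\max\{0,\ \ell-\depth M\},
$$
and that no choice of $\h$ gives a smaller value. Hence \emph{$M$ is $U(\h)$-free for some $\h$ if and only if $\depth M\geq\ell$}. The condition is automatic when $M$ has a central character that is not regular integral. So in every type, all simple modules with such a central character are $U(\h)$-free. The rank, for generic $\h$, is finite exactly when $\GKdim M=\ell$. For $\mathfrak{sl}(2)$ it follows that the normal form of~\cite{GNZ} covers all infinite-dimensional simple modules, up to inner twists.

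For the second question we construct commutative subalgebras
$$
U(\h)=A_\ell\subset A_{\ell+1}\subset\dots\subset A_n\subset U(\g),
$$
where $n$ is the number of positive roots and $A_k$ is a polynomial algebra in $k$ variables. They lie in a quantum shift of argument subalgebra. Let $M$ be any infinite-dimensional simple module, and let $2r=\GKdim U(\g)/\Ann M$. Then $\GKdim M\geq r$, and $M$ is called holonomic if equality holds. Theorem~\ref{thm-noether} shows that, over a generic conjugate of $A_r$,
\begin{itemize}
\item $M$ is torsion-free;
\item $M$ is finitely generated if and only if it is holonomic, and then its rank is an explicit multiple of its Bernstein multiplicity;
\item $M$ is free if $\Ann M$ is maximal, and a holonomic $M$ is free if and only if it is Cohen--Macaulay.
\end{itemize}
The freeness statement extends to all finitely generated modules with a central character, with an optimal number of variables (Theorem~\ref{thm-free}). For a very general central character we also find all algebraic Lie subalgebras whose generic conjugates act projectively on every finitely generated module (Theorem~\ref{thm-lie}).

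Freeness over large commutative subalgebras was known for the enveloping algebra itself, by work of Ovsienko~\cite{Ov} on the Gelfand--Tsetlin subalgebra and of Moreau~\cite{Mo} on shift of argument subalgebras. Casselman and Osborne~\cite{CO} proved that Harish-Chandra modules are finitely generated over $U(\mathfrak n)$, and Yamashita~\cite{Ya} related finiteness of restrictions to associated varieties. Our main tool is a bound for the projective dimension of a restriction that is \emph{not} assumed to be finitely generated (Theorem~\ref{thm-bound}). We combine it with Kleiman's theorem~\cite{Kl}, in the spirit of the homological transversality theorems for coherent sheaves~\cite{MS,Si}. The normalization theorem also uses results of Losev~\cite{Lo} and Rybnikov~\cite{Ry}. The generic conjugate depends on the module, so our theorems do not contain those of~\cite{Me}, which concern a prescribed $\h$.

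Section~1 fixes notation and recalls the facts we need. The bound for the projective dimension is proved in Section~2 and applied to Cartan subalgebras in Section~3. Section~4 contains two dimension estimates in nilpotent orbits and the construction of the algebras $A_k$. The normalization theorem and examples are in Section~5.

\section{Preliminaries}

\subsection{Notation and conventions}
The ground field is $\C$. For $k\in\Z\cup\{-\infty\}$ we write $k^+:=\max\{0,k\}$, and we set $\dim\emptyset=-\infty$. Complexes are graded cohomologically.

We fix a simple Lie algebra $\g$ of rank $\ell$ and dimension $N=2n+\ell$, with adjoint group $G$, and a Borel subalgebra $\mathfrak b=\h\oplus\mathfrak n$. The subgroups corresponding to $\h\subset\mathfrak b$ are $T\subset B$. Put $U:=U(\g)$ and $S:=\gr U$. The Killing form identifies $S$ with $\C[\g]$. The nilpotent cone $\mathcal N\subset\g$ is irreducible of dimension $2n$ and consists of finitely many orbits.

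A statement holds for \emph{generic} $g\in G$ if it holds on a dense Zariski open subset, which may depend on the module in question. A generic Cartan subalgebra is $g\h$ with $g$ generic. Restricting a module $M$ to the conjugate $gA$ of a subalgebra $A\subset U$ amounts to restricting the twisted module $M^g$ to $A$.

Every projective module over a commutative polynomial algebra in finitely many variables is free. This is the Quillen--Suslin theorem for finitely generated modules, and a theorem of Bass~\cite{Ba} for the others.

\subsection{Associated varieties}
Let $M\neq0$ be a finitely generated left or right $U$-module with a good filtration $(M_{\leq j})$. Its associated variety $V(M)\subset\g$ is the support of the $S$-module $\gr M$. This is a closed cone of dimension $d(M):=\GKdim M$. The multiplicity is defined by
$$
\dim M_{\leq j}\sim\mult(M)\,j^{d(M)}/d(M)!\qquad(j\to\infty).
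$$
Put $r(M):=\frac12d(U/\Ann M)$. The Gabber--Joseph inequality states that $d(M)\geq r(M)$; see~\cite[Chapter~9]{KL}. A simple module is \emph{holonomic} if $d(M)=r(M)$. Simple highest weight modules are holonomic, and every primitive ideal is the annihilator of one of them. These are theorems of Joseph and Duflo; see~\cite{Ja}.

\begin{theorem}[{\cite[Theorem 1.1]{Lo}}]\label{thm-losev}
If $M$ is simple, then $V(M)$ meets a nilpotent orbit of dimension $2r(M)$.
\end{theorem}

For a central character $\chi$, let $U_\chi:=U/U\ker\chi$. Let $J_\chi$ be the unique maximal ideal of $U$ containing $\ker\chi$ (see~\cite{Ja}), and set
$$
k_\chi:=\tfrac12\,d(U/J_\chi).
$$
Every simple left or right module $L$ on which the center acts by $\chi$ has $r(L)\geq k_\chi$. We have $k_\chi=0$ exactly when $\chi$ is regular integral, that is, the central character of a finite-dimensional module. We have $k_\chi=n$ exactly when $U_\chi$ is a simple algebra, which holds for $\chi$ outside a countable union of hypersurfaces.

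\subsection{Duality}\label{subsec-duality}
The functor $D:=\RHom_U(-,U)$ is a duality between the bounded derived categories of finitely generated left and right $U$-modules. For a finitely generated module $M\neq0$, put
$$
E_j(M):=\Ext_U^{N-j}(M,U),\qquad j_0(M):=\min\{j:E_j(M)\neq0\}.
$$
The module $E_j(M)$ vanishes unless $0\leq j\leq d(M)$, and it is nonzero for $j=d(M)$. The nonzero ones satisfy
\begin{equation}\label{eq-auslander}
V(E_j(M))\subset V(M),\qquad d(E_j(M))\leq j,
\end{equation}
with $d(E_j(M))=j$ for $j=d(M)$; see~\cite[Chapter~2]{Bj} or~\cite[Appendix~D]{HTT}. We call $M$ \emph{Cohen--Macaulay} if $j_0(M)=d(M)$.

Define the complexes
$$
L_j(M):=D\big(E_j(M)\big)[N-j].
$$
Truncating $DM$ and applying $D$ again, we see that $M$ is an iterated extension of the $L_j(M)$ in the derived category. More precisely, let $j_0=j_0(M)$. The map from $DM$ to its top cohomology dualizes to a nonzero morphism
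\begin{equation}\label{eq-first}
L_{j_0}(M)\longrightarrow M,
\end{equation}
whose cone is an iterated extension of the $L_j(M)$ with $j>j_0$.

\subsection{Subalgebras of polynomial type}

\begin{definition}
A subalgebra $A\subset U$, with the induced filtration, is of \emph{polynomial type and dimension $k$} if $\gr A=\C[p_1,\dots,p_k]$ for algebraically independent homogeneous $p_i\in S$. We then put
$$
Z_A:=\{x\in\g:\ p_1(x)=\dots=p_k(x)=0\},\qquad \deg A:=\prod_{i=1}^k\deg p_i.
$$
\end{definition}

Note that $Z_{gA}=gZ_A$, and that $A$ is a polynomial algebra if it is commutative. For a Lie subalgebra $\mathfrak k\subset\g$, the algebra $A=U(\mathfrak k)$ is of polynomial type, with $Z_A=\mathfrak k^\perp$ and $\deg A=1$.

\begin{remark}\label{rem-finite}
If $V(M)\cap Z_A=\{0\}$, then $\gr M$ is finitely generated over $\gr A$, by the graded Nakayama lemma. Hence $M$ is finitely generated over $A$, its filtration is good over $A$, and its Gelfand--Kirillov dimension over $A$ is $d(M)$.
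\end{remark}

\section{Restriction to subalgebras of polynomial type}

In this section $A$ is of polynomial type and dimension $k$, and $M$ is a nonzero finitely generated left $U$-module.

\subsection{A bound for the projective dimension}

\begin{lemma}\label{lem-amplitude}
Let $E\neq0$ be a finitely generated right $U$-module, and let $z=\dim(V(E)\cap Z_A)$. Then $DE$ is quasi-isomorphic over $A$ to a bounded complex of free $A$-modules concentrated in degrees $\geq N-z-k$.
\end{lemma}

\begin{proof}
Choose a finite resolution $P\to E$ by filtered free modules of finite rank such that $\gr P$ resolves $\gr E$. Then $DE$ is represented by the filtered complex $L:=\Hom_U(P,U)$, and $\gr L=\Hom_S(\gr P,S)$.

Let $K$ be the Koszul complex of $p_1,\dots,p_k$ over $S$, placed in degrees $-k,\dots,0$. Since $K\simeq\Hom_S(K,S)[k]$, we have
$$
\C\otimes^{\mathbf L}_{\gr A}\gr L\simeq K\otimes_S\gr L\simeq\RHom_S(K\otimes_S\gr E,\,S)[k].
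$$
The cohomology modules $H$ of $K\otimes_S\gr E$ lie in degrees $\leq0$. They are finitely generated and supported on $V(E)\cap Z_A$, so $\Ext^i_S(H,S)=0$ for $i<N-z$. Therefore
\begin{equation}\label{eq-koszul}
H^i\big(\C\otimes^{\mathbf L}_{\gr A}\gr L\big)=0\qquad\text{for } i<N-z-k.
\end{equation}

Consider the Rees algebra $\widetilde A=\bigoplus_jA_{\leq j}\hbar^j$ and the Rees complex $\widetilde L$. The algebra $\widetilde A$ is connected graded, and the terms of $\widetilde L$ are graded modules whose gradings are bounded below. Hence $\widetilde L$ has a minimal graded free resolution $Q$. This is a bounded above complex of free modules, possibly of infinite rank, such that $\C\otimes_{\widetilde A}Q$ has zero differential. As $\widetilde L$ has no $\hbar$-torsion,
$$
\C\otimes_{\widetilde A}Q^i=H^i\big(\C\otimes^{\mathbf L}_{\widetilde A}\widetilde L\big)=H^i\big(\C\otimes^{\mathbf L}_{\gr A}\gr L\big).
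$$
By~\eqref{eq-koszul}, $Q^i=0$ for $i<N-z-k$. Specialization at $\hbar=1$ is exact on graded modules, so $Q/(\hbar-1)Q$ is the required complex.
\end{proof}

\begin{theorem}\label{thm-bound}
We have
$$
\pd_AM\leq\max_{j:\,E_j(M)\neq0}\Big(k-j+\dim\big(V(E_j(M))\cap Z_A\big)\Big).
$$
\end{theorem}

\begin{proof}
Denote the right-hand side by $m$. By Lemma~\ref{lem-amplitude}, each $L_j(M)$ is quasi-isomorphic to a bounded complex of free $A$-modules in degrees $\geq-m$. Thus $\Ext^i_A(L_j(M),W)=0$ for all $i>m$ and all $A$-modules $W$. This property is stable under extensions, so it holds for $M$.
\end{proof}

In the finite case the bound is attained.

\begin{proposition}\label{prop-exact}
If $A$ is commutative and $V(M)\cap Z_A=\{0\}$, then $\pd_AM=k-j_0(M)$.
\end{proposition}

\begin{proof}
Write $j_0=j_0(M)$. Theorem~\ref{thm-bound} and~\eqref{eq-auslander} give $\pd_AM\leq k-j_0$.

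Put $E=E_{j_0}(M)$ and $s=d(E)$. The cohomology of $L_{j_0}(M)$ in degree $j_0-i$ is $E_i(E)$. By~\eqref{eq-auslander} and Remark~\ref{rem-finite}, this is a finitely generated $A$-module. It vanishes for $i>s$, has Krull dimension $s$ for $i=s$, and has smaller dimension for $i<s$. Choose a prime $\mathfrak p$ in the support of $E_s(E)$ with $\dim A/\mathfrak p=s$, and let $\kappa$ be its residue field. Then $L_{j_0}(M)_{\mathfrak p}$ is a nonzero module of finite length, placed in degree $j_0-s$, over a regular local ring of dimension $k-s$. Hence
$$
H^{j_0-k}\big(\kappa\otimes_A^{\mathbf L}L_{j_0}(M)\big)\neq0.
$$
For $j>j_0$, the complex $\kappa\otimes_A^{\mathbf L}L_j(M)$ has no cohomology in degrees $\leq j_0-k$, by Lemma~\ref{lem-amplitude}. The long exact sequence of~\eqref{eq-first} now gives $\Tor^A_{k-j_0}(\kappa,M)\neq0$.
\end{proof}

\subsection{Torsion and rank}

\begin{lemma}\label{lem-rank}
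Suppose that $A$ is commutative and $\dim(V(M)\cap Z_A)\leq d(M)-k$.
\begin{itemize}
\item[(i)] If $d(M)=k$, then $M$ is finitely generated over $A$, of rank $\mult(M)\deg A$.
\item[(ii)] If $d(M)>k$, then $M$ has infinite rank over $A$.
\item[(iii)] If $M$ is simple, then $M$ is torsion-free over $A$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) the cone $V(M)\cap Z_A$ is $\{0\}$, so Remark~\ref{rem-finite} applies. The rank is the limit of $\dim M_{\leq j}/\dim A_{\leq j}$, and $\dim A_{\leq j}\sim j^k/(k!\deg A)$.

For the other parts, let $Y$ be a component of $V(M)$ of dimension $d(M)$. The zero fiber of $(p_1,\dots,p_k):Y\to\C^k$ is nonempty and has codimension at least $k$, so this map is dominant. If $d(M)>k$, then $\C[Y]$ has infinite rank over $\gr A$. The module $\gr M$ contains a graded shift of $\C[Y]$, and hence infinitely many homogeneous elements that are linearly independent over $\gr A$. Their lifts to $M$ are linearly independent over $A$, which proves (ii).

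Finally, let $M$ be simple and $av=0$ with $0\neq a\in A$ and $0\neq v\in M$. Then $M$ is a quotient of $U/Ua$, so the symbol of $a$ vanishes on $Y$. This contradicts dominance.
\end{proof}

\section{Freeness over generic Cartan subalgebras}

\subsection{Transversality}

\begin{lemma}\label{lem-torus}
Every nonzero adjoint orbit $\Orb$ satisfies
$$
\dim(\Orb\cap\h^\perp)\leq\dim\Orb-\ell\qquad\text{and}\qquad\dim\Orb\geq2\ell.
$$
\end{lemma}

\begin{proof}
Since $\g$ is simple, $\Orb$ spans $\g$, and $T$ acts faithfully on $\Orb$. The projection $\mu:\Orb\to\h$ is a moment map for this action. For a subtorus $T'\subset T$, let $\Orb_{T'}$ be the set of points whose stabilizer in $T$ has identity component $T'$. Finitely many of these sets cover $\Orb$. Each is open in the fixed locus of $T'$, and so is a smooth symplectic subvariety.

The torus $T'$ acts faithfully on the tangent space of $\Orb$ at a fixed point. Hence every component of $\Orb_{T'}$ has codimension at least $\dim T'$ in $\Orb$. The restriction of $\mu$ to $\Orb_{T'}$ is again a moment map. Its rank at each point is therefore the dimension of the $T$-orbit, namely $\ell-\dim T'$. Thus all fibers of $\mu$ have codimension at least $\ell$ in $\Orb$, which gives the first inequality. On the dense stratum $T'$ is trivial, so some fiber of $\mu$ contains a $T$-orbit of dimension $\ell$. This gives the second.
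\end{proof}

\begin{corollary}\label{cor-torus}
Let $E\neq0$ be a finitely generated left or right $U$-module.
\begin{itemize}
\item[(i)] For generic $g$, we have $\dim(V(E)\cap g\h^\perp)\leq(d(E)-\ell)^+$.
\item[(ii)] If $E$ is infinite dimensional, then $d(E)\geq r(E)\geq\ell$.
\end{itemize}
\end{corollary}

\begin{proof}
For $x\neq0$, the set $\{g:x\in g\h^\perp\}$ has codimension at least $\ell$ in $G$, by Lemma~\ref{lem-torus}. Hence the variety of pairs $(g,x)$ with $0\neq x\in V(E)\cap g\h^\perp$ has dimension at most $\dim G+d(E)-\ell$. Projecting it to $G$ gives (i). In (ii), $V(U/\Ann E)$ is $G$-stable and different from $\{0\}$, so its dimension is at least $2\ell$.
\end{proof}

\subsection{The freeness criterion}
Recall that $\depth M$ is the least $i$ such that $\Ext^i_U(F,M)\neq0$ for some finite-dimensional module $F$. It is $\infty$ if there is no such $i$.

\begin{theorem}\label{thm-cartan}
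Let $M$ be a nonzero finitely generated $\g$-module.
\begin{itemize}
\item[(i)] For every $g\in G$ we have $\pd_{U(g\h)}M\geq(\ell-\depth M)^+$, with equality for generic $g$.
\item[(ii)] The module $M$ is free over $U(g\h)$ for some $g$ if and only if it is so for generic $g$, if and only if $\depth M\geq\ell$.
\item[(iii)] Let $M$ be infinite dimensional and $g$ generic. If $d(M)=\ell$, then $M$ is finitely generated over $U(g\h)$, of rank $\mult(M)$. Otherwise its rank is infinite. If $M$ is simple, then it is torsion-free over $U(g\h)$.
\end{itemize}
\end{theorem}

\begin{proof}
For the inequality in (i) we may assume $g=1$. Let $m=\pd_{U(\h)}M$. For every finite-dimensional $\h$-module $W$ and $q<\ell-m$, we have
$$
H^q(\h,W\otimes M)\simeq H_{\ell-q}(\h,W\otimes M)=0.
$$
For finite-dimensional $F$, the Hochschild--Serre spectral sequence with first page
$$
H^q\big(\h,\ \Lambda^p(\g/\h)^*\otimes F^*\otimes M\big)
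$$
converges to $\Ext_U^{p+q}(F,M)$. Hence $\depth M\geq\ell-m$.

Now let $g$ be generic and $j_0=j_0(M)$. By Corollary~\ref{cor-torus}(i) and~\eqref{eq-auslander}, each nonzero $E_j(M)$ satisfies $\dim(V(E_j(M))\cap g\h^\perp)\leq(j-\ell)^+$. Theorem~\ref{thm-bound} gives
$$
\pd_{U(g\h)}M\leq\max_{j\geq j_0}\big(\ell-j+(j-\ell)^+\big)=(\ell-j_0)^+.
$$
It remains to show that $\depth M\leq j_0$ if $j_0<\ell$. In this case $E=E_{j_0}(M)$ has $d(E)<\ell$, so it is finite dimensional by Corollary~\ref{cor-torus}(ii). Then $L_{j_0}(M)\simeq F[-j_0]$, where $F=E_0(E)$ is finite dimensional. The morphism~\eqref{eq-first} is thus a nonzero element of $\Ext_U^{j_0}(F,M)$. This proves (i).

Part (ii) follows, since projective $U(g\h)$-modules are free. Part (iii) follows from Corollary~\ref{cor-torus} and Lemma~\ref{lem-rank}.
\end{proof}

\begin{corollary}
A finitely generated module with a central character that is not regular integral is free over $U(g\h)$ for generic $g$.
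\end{corollary}

\begin{proof}
All Ext groups between modules with different central characters vanish, so the depth is infinite.
\end{proof}

\subsection{Modules of finite rank}

\begin{corollary}
A nonzero finitely generated $\g$-module $M$ is finitely generated over $U(g\h)$ for some $g$ if and only if $d(M)\leq\ell$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm-cartan}(iii) and Corollary~\ref{cor-torus}(ii). Conversely, let $M=U(\h)M_0$ with $\dim M_0<\infty$, and choose $c$ with $\g M_0\subset U(\h)_{\leq c}M_0$. Since $\g\,U(\h)_{\leq j}\subset U(\h)_{\leq j}\,\g$, we get $U_{\leq j}M_0\subset U(\h)_{\leq cj}M_0$. Hence $d(M)\leq\ell$.
\end{proof}

In the next statement we use the modules $M(\alpha,\boldsymbol a,K(h))$ of~\cite[Section~1]{GNZ}, where $\boldsymbol a=(a_-,a_0,a_+)$. They exhaust the $U(\h)$-free $\mathfrak{sl}(2)$-modules of finite rank with a central character. Such a module has rank $a_-+|a_0|+a_+$, and $f$ acts on it by $v(h)\mapsto F(h)v(h+1)$, where $F(h)$ is a polynomial matrix with $\deg\det F=|a_0|+2a_+$.

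\begin{corollary}
Let $M$ be an infinite-dimensional simple $\mathfrak{sl}(2)$-module. For generic $g$,
$$
M^g\simeq M(\alpha,\boldsymbol a,K(h))\qquad\text{with}\quad a_-=a_+,\quad |a_0|+2a_+=\mult(M).
$$
\end{corollary}

\begin{proof}
The module $M$ is a proper quotient of the domain $U_\chi$, so $d(M)=1$. Also $\depth M\geq1$. By Theorem~\ref{thm-cartan}, $M^g$ has the stated form with $a_-+|a_0|+a_+=\mult(M)$. The variety $V(M)$ is a finite union of lines, and a generic conjugate of $f$ vanishes on none of them. By Lemma~\ref{lem-rank}, $M^g$ is free of rank $\mult(M)$ over $\C[f]$. Hence $\mult(M)=\dim M^g/fM^g=|a_0|+2a_+$, and $a_-=a_+$.
\end{proof}

\subsection{Regular integral central characters}
Let $F$ be a simple finite-dimensional module with central character $\chi$, and let $X=G/B$. The localization theorem~\cite{BB}, followed by a twist by a line bundle, identifies $U_\chi$-modules with quasi-coherent $\mathcal D_X$-modules and takes $F$ to $\mathcal O_X$.

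\begin{proposition}
If a finitely generated $U_\chi$-module $M$ corresponds to $\mathcal M$, then $\depth M$ is the least $i$ for which the de Rham cohomology $H^i_{\mathrm{dR}}(X,\mathcal M)=\Ext^i_{\mathcal D_X}(\mathcal O_X,\mathcal M)$ is nonzero.
\end{proposition}

\begin{proof}
Only $F$ contributes to the depth. Since $U$ is free over its center, $\Tor_q^U(U_\chi,F)$ is a sum of $\binom{\ell}{q}$ copies of $F$. The change of rings spectral sequence then shows that $\Ext^i_U(F,M)$ and $\Ext^i_{U_\chi}(F,M)$ are first nonzero in the same degree. The latter group is $H^i_{\mathrm{dR}}(X,\mathcal M)$.
\end{proof}

\begin{example}\label{ex-hw}
Let $\lambda$ be dominant integral, and let $w$ be an element of length $m$ in the Weyl group. The simple highest weight module $L(w\cdot\lambda)$ corresponds to the intersection cohomology module of a Schubert variety $Y$ of codimension $m$; see~\cite[Chapter~12]{HTT}. Its $i$th de Rham cohomology is $IH^{i-m}(Y)$, so its depth is $m$. Consequently, a simple highest weight module is free over some Cartan subalgebra if and only if it is not of the form $L(w\cdot\lambda)$ with $\lambda$ dominant integral and $w$ of length less than $\ell$.
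\end{example}

\section{Intersections with nilpotent orbits}

A large subalgebra cannot be transversal to the small orbits. We compensate for this by showing that associated varieties meet the small orbits in correspondingly small sets.

\subsection{The Springer resolution}
Let $\pi:T^*X=G\times_B\mathfrak n\to\mathcal N$ be the Springer resolution. Denote by $\omega$ and $\omega_\Orb$ the symplectic forms on $T^*X$ and on an adjoint orbit $\Orb$, with signs chosen so that $\pi$ and the inclusion of $\Orb$ are moment maps. If $\Orb$ is nilpotent, then $\Orb\cap\mathfrak n$ is Lagrangian in $\Orb$, and
\begin{equation}\label{eq-springer}
\dim\pi^{-1}(x)=n-\tfrac12\dim\Orb\qquad(x\in\Orb);
\end{equation}
see~\cite[Section~3.3]{CG}.

We use the following standard fact. If a differential form on a smooth variety vanishes on the smooth locus of a subvariety $\Lambda$, then so does its pullback along any morphism from a smooth variety $Y$ into $\Lambda$. Indeed, the form vanishes on a resolution of $\Lambda$, and the morphism lifts to this resolution after a dominant \'etale base change of $Y$.

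The case $\delta=0$ of the next lemma is treated in the appendix of~\cite{Lo}.

\begin{lemma}\label{lem-forms}
Let $\Orb$ be a nilpotent orbit.
\begin{itemize}
\item[(i)] If $Y$ is smooth and $\psi:Y\to T^*X$ has image in $\pi^{-1}(\Orb)$, then $\psi^*\omega=(\pi\psi)^*\omega_\Orb$.
\item[(ii)] If $\Lambda\subset T^*X$ is closed and coisotropic, of pure dimension $n+\delta$, then $\dim(\pi(\Lambda)\cap\Orb)\leq\frac12\dim\Orb+\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
At a smooth point $[1,x]$ of $\pi^{-1}(\Orb)=G\times_B(\Orb\cap\mathfrak n)$, the tangent space is spanned by the vectors coming from $\g$ and by $T_x(\Orb\cap\mathfrak n)$. The forms $\omega$ and $\pi^*\omega_\Orb$ agree when one argument comes from $\g$, by the moment map property. Both vanish on $T_x(\Orb\cap\mathfrak n)$. By equivariance they agree on the smooth locus of $\pi^{-1}(\Orb)$. The fact above, applied in $T^*X\times\Orb$, gives (i).

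The form $\omega$ has rank $2\delta$ on the smooth locus of $\Lambda$, so $\omega^{\delta+1}$ vanishes there. Let $C$ be a component of $\pi(\Lambda)\cap\Orb$. Choose $\psi:Y\to\Lambda$, with $Y$ smooth and nonempty, such that $\pi\psi$ is an \'etale map to $C$. By (i), $\omega_\Orb^{\delta+1}$ vanishes on the tangent space of $C$ at a general point. The rank of $\omega_\Orb$ on this space is at least $2\dim C-\dim\Orb$. Hence $2\dim C-\dim\Orb\leq2\delta$.
\end{proof}

\subsection{An estimate for associated varieties}

\begin{proposition}\label{prop-estimate}
Let $E\neq0$ be a finitely generated left or right module with a central character. Suppose that $r(L)\geq s$ for every simple subquotient $L$ of $E$. Then, for every nilpotent orbit $\Orb$,
$$
\dim(V(E)\cap\Orb)\leq d(E)-\big(s-\tfrac12\dim\Orb\big)^+.
$$
\end{proposition}

\begin{proof}
Using the antipode, we may assume that $E$ is a left $U_\chi$-module. By~\cite{BB}, there is a sheaf $\mathcal D$ of twisted differential operators on $X$ such that $\Gamma(\mathcal D)=U_\chi$ and $\Gamma$ is exact on quasi-coherent $\mathcal D$-modules. Put $\mathcal E=\mathcal D\otimes_{U_\chi}E$, so that $\Gamma(\mathcal E)=E$. For the induced filtration, $\gr\mathcal E$ is a quotient of $\pi^*\gr E$. Hence the characteristic variety satisfies $\pi(\Ch\mathcal E)\subset V(E)$. For any coherent $\mathcal D$-module $\mathcal F$, the inclusion $\gr\Gamma(\mathcal F)\subset\Gamma(\gr\mathcal F)$ and the properness of $\pi$ give $V(\Gamma(\mathcal F))\subset\pi(\Ch\mathcal F)$.

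The module $\mathcal E$ has a canonical finite filtration whose quotients have coisotropic characteristic varieties of pure dimension; see~\cite[Section~2.3]{HTT}. This applies to $\mathcal D$, which is locally isomorphic to $\mathcal D_X$. Since $\Gamma$ is exact, $V(E)$ is covered by the sets $\pi(\Ch\mathcal F)$, where $\mathcal F$ runs over the quotients with $\Gamma(\mathcal F)\neq0$.

Fix such an $\mathcal F$, and let $\Lambda=\Ch\mathcal F$ have pure dimension $n+\delta$. Applying Theorem~\ref{thm-losev} to a simple quotient of $\Gamma(\mathcal F)$, we find $x\in\pi(\Lambda)$ with $\dim Gx\geq2s$. By~\eqref{eq-springer}, the restriction of $\pi$ to some component of $\Lambda$ has a nonempty fiber of dimension at most $n-s$. Its image lies in $V(E)$, so
$$
n+\delta\leq d(E)+n-s.
$$
Lemma~\ref{lem-forms}(ii) now gives $\dim(\pi(\Lambda)\cap\Orb)\leq d(E)-s+\frac12\dim\Orb$. Together with the trivial bound $d(E)$, this proves the proposition.
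\end{proof}

\subsection{Shift of argument subalgebras}
Fix a regular element $\xi\in\h$. Let $q_1,\dots,q_\ell$ be homogeneous generators of $S^G$, with $\deg q_i=m_i+1$. The Mishchenko--Fomenko subalgebra $\overline{\mathcal A}\subset S$ is generated by the derivatives $\partial_\xi^jq_i$, $0\leq j\leq m_i$. Its linear generators span $\h$. By~\cite[Theorem~1]{Ry}, there is a commutative subalgebra $\mathcal A\subset U$ with $\gr\mathcal A=\overline{\mathcal A}$. In particular, $U(\h)\subset\mathcal A$, and
$$
Z_{\mathcal A}=\{x\in\g:\ q_i(x+t\xi)=q_i(t\xi)\text{ for all $i$ and all }t\in\C\}\subset\mathcal N.
$$

Moreau~\cite{Mo} proved that $\dim Z_{\mathcal A}=n$, and the restrictions of $\overline{\mathcal A}$ to non-regular orbits are studied in~\cite{PY}. We need a bound in each orbit. The proof adapts the use of Borel reductions in Ginzburg's work on the global nilpotent cone~\cite{Gi}.

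\begin{lemma}\label{lem-nilfiber}
For every nilpotent orbit $\Orb$, we have $\dim(Z_{\mathcal A}\cap\Orb)\leq\frac12\dim\Orb$.
\end{lemma}

\begin{proof}
Let $Y$ be a smooth dense open subset of a component of $Z_{\mathcal A}\cap\Orb$. We show that $Y$ is isotropic. Consider
$$
\mathcal X:=G\times_B(\C\xi+\mathfrak n),
$$
which is embedded as a closed subvariety of $X\times\g\times\C$ by $[g,t\xi+y]\mapsto(gB,g(t\xi+y),t)$. Its fibers $\mathcal X_t$ over $\C$ are Hamiltonian reductions of $T^*G$ by $B$, and their symplectic forms $\omega_t$ make up a regular relative $2$-form. We have $(\mathcal X_0,\omega_0)=(T^*X,\omega)$. For $t\neq0$, the projection to $\g$ identifies $(\mathcal X_t,\omega_t)$ with the symplectic orbit $G(t\xi)\simeq G/T$.

If $x\in Y$ and $t\neq0$, then $x+t\xi$ has the same invariants as the regular semisimple element $t\xi$, and so lies in $G(t\xi)$. This defines a morphism $\psi:Y\times\C^*\to\mathcal X$. Since $X$ is projective, its $X$-component extends to $Y\times\C$ outside a subset of codimension at least two. After shrinking $Y$, we obtain $\psi:Y\times\C\to\mathcal X$ with $\pi(\psi(x,0))=x$.

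Write $\psi_t=\psi(-,t)$. For $x\in Y$ and $u,v\in T_xY\subset\g$, the function $\varphi(t):=(\psi_t^*\omega_t)(u,v)$ is a polynomial in $t$. Rescaling the orbit $G(t\xi)$ to $G\xi$ gives
$$
\varphi(t)=t^{-1}\,(\omega_{G\xi})_{\xi+x/t}(u,v)\qquad(t\neq0).
$$
As $t\to\infty$, the point $\xi+x/t$ tends to $\xi$ inside $G\xi$, while the tangent vectors $u,v$ stay fixed in $\g$. Thus $\varphi(t)\to0$, and so $\varphi=0$. By Lemma~\ref{lem-forms}(i), $\omega_\Orb(u,v)=\varphi(0)=0$.
\end{proof}

\begin{definition}
A subalgebra $A$ of polynomial type and dimension $k\leq n$ is \emph{admissible} if, for every nilpotent orbit $\Orb$,
\begin{equation}\label{eq-admissible}
\dim(Z_A\cap\Orb)\leq\max\big\{\dim\Orb-k,\ \tfrac12\dim\Orb\big\}.
\end{equation}
\end{definition}

\begin{remark}\label{rem-independent}
Let $a_1,\dots,a_k\in U$, with $k\leq n$, be commuting nonconstant elements, and suppose that the common zero set of their symbols $p_i$ satisfies~\eqref{eq-admissible}. Then the zero fiber of $(p_1,\dots,p_k):\mathcal N\to\C^k$ has dimension at most $2n-k$. Hence the $p_i$ are algebraically independent, and $\C[a_1,\dots,a_k]$ is admissible of dimension $k$.
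\end{remark}

\begin{proposition}\label{prop-chain}
There are $a_1,\dots,a_n\in\mathcal A$ such that $a_1,\dots,a_\ell$ is a basis of $\h$ and
$$
A_k:=\C[a_1,\dots,a_k]
$$
is admissible of dimension $k$ for $\ell\leq k\leq n$.
\end{proposition}

\begin{proof}
The algebra $A_\ell=U(\h)$ is admissible by Lemma~\ref{lem-torus}. Suppose that $A_k$ has been constructed and $k<n$. Consider all components $C$ of the varieties $Z_{A_k}\cap\Orb$, for nilpotent $\Orb$, such that $\dim C>\frac12\dim\Orb$. There are finitely many, they are stable under dilations, and none is contained in $Z_{\mathcal A}$, by Lemma~\ref{lem-nilfiber}. Homogeneous prime avoidance gives a homogeneous $p\in\overline{\mathcal A}$ of positive degree that does not vanish identically on any $C$. Let $a_{k+1}\in\mathcal A$ have symbol $p$. The equation $p=0$ lowers the dimension of every $C$, so~\eqref{eq-admissible} holds for $k+1$, and Remark~\ref{rem-independent} applies.
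\end{proof}

We also set $A_0:=\C$. By Corollary~\ref{cor-torus}(ii), the algebras $A_{k_\chi}$ and $A_{r(M)}$ are then defined for all $\chi$ and all simple $M$.

\section{Noether normalization}

\subsection{Generic freeness}

\begin{proposition}\label{prop-general}
Let $A$ be of polynomial type and dimension $k$, and let $s\geq0$. Suppose that, for every nilpotent orbit $\Orb$,
\begin{equation}\label{eq-general}
\dim(Z_A\cap\Orb)\leq\dim\Orb-k+\big(s-\tfrac12\dim\Orb\big)^+.
\end{equation}
\begin{itemize}
\item[(i)] If $E$ is as in Proposition~\ref{prop-estimate}, then $\dim(V(E)\cap gZ_A)\leq d(E)-k$ for generic $g$.
\item[(ii)] If $s\leq k_\chi$, then every finitely generated $U_\chi$-module is projective over $gA$ for generic $g$.
\end{itemize}
\end{proposition}

\begin{proof}
We apply Kleiman's theorem~\cite{Kl} to each of the finitely many homogeneous spaces $\Orb\subset\mathcal N$. For generic $g$ it gives
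$$
\dim(V(E)\cap gZ_A\cap\Orb)\leq\dim(V(E)\cap\Orb)+\dim(Z_A\cap\Orb)-\dim\Orb.
$$
By Proposition~\ref{prop-estimate} and~\eqref{eq-general}, the right-hand side is at most $d(E)-k$. As $V(E)\subset\mathcal N$, this proves (i).

Let $M\neq0$ be a finitely generated $U_\chi$-module. The center acts on each $E_j(M)$ by $\chi$, so (i) applies to the nonzero ones. With~\eqref{eq-auslander}, it gives $\dim(V(E_j(M))\cap gZ_A)\leq j-k$. By Theorem~\ref{thm-bound}, $\pd_{gA}M=0$.
\end{proof}

For $s=k$, condition~\eqref{eq-general} is the same as~\eqref{eq-admissible}. Since projective modules over polynomial algebras are free, we obtain the following.

\begin{theorem}\label{thm-free}
Let $A$ be a commutative admissible subalgebra of dimension at most $k_\chi$, for instance $A=A_{k_\chi}$. Then every finitely generated $\g$-module with central character $\chi$ is free over $gA$ for generic $g$.
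\end{theorem}

\subsection{Simple modules}

\begin{theorem}\label{thm-noether}
Let $M$ be a simple $\g$-module, and let $A$ be a commutative admissible subalgebra of dimension $r=r(M)$, for instance $A=A_r$. The following hold for generic $g$.
\begin{itemize}
\item[(i)] The module $M$ is torsion-free over $gA$.
\item[(ii)] If $M$ is holonomic, then it is finitely generated over $gA$, of rank $\mult(M)\deg A$, and it is free if and only if it is Cohen--Macaulay.
\item[(iii)] If $M$ is not holonomic, then it has infinite rank over $gA$.
\item[(iv)] If $\Ann M$ is a maximal ideal, then $M$ is free over $gA$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{prop-general}(i), with $E=M$ and $s=k=r$, gives
$$
\dim(V(M)\cap gZ_A)\leq d(M)-r.
$$
Lemma~\ref{lem-rank} yields (i), (iii), and the finiteness and the rank in (ii). If $M$ is holonomic, then $V(M)\cap gZ_A=\{0\}$, and $\pd_{gA}M=d(M)-j_0(M)$ by Proposition~\ref{prop-exact}. This completes (ii). In (iv) we have $\Ann M=J_\chi$ and $r=k_\chi$, so Theorem~\ref{thm-free} applies.
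\end{proof}

\begin{corollary}
A simple $\g$-module $M$ is holonomic if and only if it is finitely generated over $g\mathcal A$ for generic $g$.
\end{corollary}

\begin{proof}
Let $I=\Ann M$ and $r=r(M)$. Choose a simple highest weight module $L$ with annihilator $I$. It is holonomic, and so is finitely generated over $g_0A_r$ for some $g_0$. The image of $g_0\mathcal A$ in $U/I$ embeds into $\End_{g_0A_r}(L)$, and is therefore a finitely generated $g_0A_r$-module. Since $I$ is $G$-stable, the same holds with any $g$ in place of $g_0$. Thus $M$ is finitely generated over $g\mathcal A$ if and only if it is so over $gA_r$. Now apply Theorem~\ref{thm-noether}.
\end{proof}

\begin{remark}
The bound $k_\chi$ in Theorem~\ref{thm-free} is optimal. A simple highest weight module with annihilator $J_\chi$ has Gelfand--Kirillov dimension $k_\chi$, so it is not free over any polynomial subalgebra in more variables. For $\ell\geq2$, the maximality hypothesis in Theorem~\ref{thm-noether}(iv) cannot be omitted. This follows from Example~\ref{ex-hw}, because $A_r$ is free over $U(\h)$ for $r\geq\ell$.
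\end{remark}

\subsection{Examples and Lie subalgebras}

\begin{example}
Lift the $n$ polynomials $\partial_\xi^jq_i$, $1\leq j\leq m_i$, to $\mathcal A$. Their common zero set meets $\mathcal N$ in $Z_{\mathcal A}$. By Lemma~\ref{lem-nilfiber} and Remark~\ref{rem-independent}, the lifts generate an admissible subalgebra $A$ of dimension $n$. If $U_\chi$ is simple, then every holonomic simple $U_\chi$-module $M$ is free over a generic conjugate of $A$, of rank
$$
m_1!\,m_2!\cdots m_\ell!\,\mult(M).
$$
\end{example}

\begin{example}
For $\g=\mathfrak{sl}(m)$ one can use the Gelfand--Tsetlin subalgebra instead. Write $x_i$ for the upper left $i\times i$ corner of a matrix $x$. View $\g$ as a quotient of $\mathfrak{gl}(m)$, and let $A\subset U$ be generated by the images of the centers of $U(\mathfrak{gl}(i))$, $i<m$. It has $n$ commuting generators with symbols $\Tr x_i^j$, $1\leq j\leq i<m$. These vanish at $x\in\mathcal N$ exactly when all corners of $x$ are nilpotent.

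To verify~\eqref{eq-admissible}, let $Y\subset\mathcal N$ be a smooth irreducible subvariety on which each $x_i$ stays in one nilpotent orbit $\Orb_i\subset\mathfrak{gl}(i)$. After a dominant \'etale base change, we can choose Borel subalgebras $\mathfrak b_i\ni x_i$ of $\mathfrak{gl}(i)$ depending regularly on the point of $Y$. The covector $\big((\mathfrak b_i,x_i),(\mathfrak b_{i-1},-x_{i-1})\big)$ on the product of the two flag varieties is conormal to a $\GL_{i-1}$-orbit. There are finitely many such orbits~\cite{Ha}, so these covectors lie in a Lagrangian subvariety. By Lemma~\ref{lem-forms}(i), $\omega_{\Orb_i}$ and $\omega_{\Orb_{i-1}}$ have the same pullback to $Y$. Since $\Orb_1$ is a point, $Y$ is isotropic in $\Orb_m$.

Thus $A$ is admissible of dimension $n$, and Theorems~\ref{thm-free} and~\ref{thm-noether} apply to it, with $\deg A=1!\,2!\cdots(m-1)!$.
\end{example}

We finish with subalgebras that need not be commutative.

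\begin{theorem}\label{thm-lie}
Let $\mathfrak k$ be the Lie algebra of a closed connected subgroup $K\subset G$, and suppose that $U_\chi$ is simple. The following conditions are equivalent.
\begin{itemize}
\item[(i)] Every finitely generated $U_\chi$-module is projective over $U(g\mathfrak k)$ for generic $g$.
\item[(ii)] Some Borel subalgebra of $\g$ has zero intersection with $\mathfrak k$.
\end{itemize}
\end{theorem}

\begin{proof}
If (ii) fails, then for each $g$ there is a nonzero $y\in g\mathfrak k\cap\mathfrak b$. The highest weight vector of a Verma module is an eigenvector of $y$. Hence the Verma modules with central character $\chi$ have torsion over the domain $U(g\mathfrak k)$, and are not projective.

Assume (ii), and let $k=\dim\mathfrak k$. Then the general $K$-orbit in $X$ has dimension $k$. Let $X_i$ be the union of the $K$-orbits of dimension $i$. By a theorem of Vinberg~\cite{Vi}, the number $\dim X_i-i$ is largest on the open stratum, so it is at most $n-k$. The variety $\pi^{-1}(\mathfrak k^\perp)$ is the union of the conormal spaces to the $K$-orbits. Therefore
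$$
\dim\pi^{-1}(\mathfrak k^\perp)=\max_i(\dim X_i+n-i)\leq2n-k.
$$
By~\eqref{eq-springer}, $\dim(\mathfrak k^\perp\cap\Orb)\leq\frac12\dim\Orb+n-k$ for every nilpotent orbit $\Orb$. This is~\eqref{eq-general} for $A=U(\mathfrak k)$ and $s=n=k_\chi$. Proposition~\ref{prop-general}(ii) now gives (i).
\end{proof}

\end{document}
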